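\documentclass{article}
\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{High Prices Without Threats, From One Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pricing algorithms can sustain high prices without ever threatening each other. Arunachaleswaran, Collina, Kannan, Roth and Ziani proved that if one seller runs any no-regret algorithm, and the other does at least as well against it as uniformly random pricing would, then both earn a constant fraction of the monopoly revenue. Their proof locates the learner's best responses, shows that its play concentrates on them, and uses a threshold argument to bound its revenue, with separate calculations for Bertrand and logit demand. Is any of this needed?

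We show that it is not. A uniformly random price earns at least $q^2/4$ against a price $q$, and three applications of this inequality prove the theorem. The proof covers both demand models at once, along with every other rule that gives a weakly cheaper seller at least half the market. Its error terms do not depend on the price grid or on the logit temperature.
\end{abstract}

\section{Introduction}

Suppose two firms sell the same good, which costs nothing to produce and is worth $1$ to buyers. If they compete once, each wants to undercut the other, and the price falls almost to zero. If they compete repeatedly, they can keep the price high by punishing price cuts. It is tempting to conclude that a regulator could restore competition by banning algorithms that punish.

\citet{ackrz} showed that this would not be enough. In their model, the first firm (the \emph{learner}) commits to an arbitrary no-regret algorithm. The second (the \emph{optimizer}) chooses any policy that earns at least as much against that algorithm as uniformly random pricing does. This policy may ignore the learner's prices altogether. Nevertheless, each firm earns a constant fraction of the monopoly revenue, however fine the grid of prices.

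We give a short proof of this theorem. It rests on two facts: a seller who earns $v$ per round charges at least $v$ on average, and random pricing earns at least $v^2/4$ against anyone who charges that much. Now let the optimizer price at random. Its average price is high, so random pricing would do well against it, so the learner does well. The learner's average price is therefore high, so the random optimizer does well too. An optimizer who earns still more must again charge a high average price, and the learner again does well. We never need to know which prices the learner picks.

\subsection*{Summary of Results}

\begin{enumerate}
\item We prove the main theorem of \citet{ackrz}, in both its Bertrand form (their Section~4.2.1) and its logit form (their Appendix~B), as Theorem~\ref{thm:main}. The complete argument is Section~\ref{sec:main}. It has one lemma, proved by summing an arithmetic progression, and it cites nothing.
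\item A change to the first step gives better constants than the original proof in both models (Section~\ref{sec:constants}).
\item For completeness, we also prove their companion result that such prices arise in an approximate Nash equilibrium in algorithm space (Theorem~\ref{thm:nash}). The main theorem does not depend on this part.
\end{enumerate}

\subsection{Related Work}

The closest work is \citet{ackrz}, to which the model and the theorem are due. Their proof has three parts. The first shows that a no-regret learner facing a fixed distribution almost always plays an exact best response, with an error inversely proportional to the payoff gap between the best and second-best responses. The second bounds the best responses to the uniform distribution from below, and then evaluates the optimizer's payoff using monotonicity. The third shows that a successful optimizer often prices above a threshold, and lets the learner deviate to that threshold. The last two parts are repeated for logit demand. We keep their observation that high revenue requires high prices. What we add is that the uniform distribution, which is the optimizer's benchmark, can also serve as the learner's deviation. All three parts then reduce to one inequality, and the gap, the thresholds and the distinction between demand models disappear.

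Testing a player against a random deviation is a familiar device from smoothness proofs for first-price auctions \citep{st}. \citet{caj}, building on \citet{fln}, show that in Bertrand markets the price is at most about $c(1+\ln(1/c))$ when a no-regret seller earns $c$. For small $c$ this is quantitatively stronger than our quadratic bound, but it is stated for Bertrand demand only and carries a discretization error. \citet{mjlr} construct particular high-price outcomes of no-regret play under general demand curves, whereas the theorem here concerns every no-regret learner. Our appendix follows the analysis of no-swap-regret learners by \citet{dss}.

On the economic side, \citet{calvano} found that Q-learning agents learn to punish price cuts, and \citet{co} and \citet{hlz} propose regret-based tests of competitive conduct. \citet{hartline} argues that the outcome studied here is non-competitive but should not be called collusion. Nothing below depends on the name.

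\section{Model}

\subsection{The Stage Game}

Two sellers choose prices from $\cP=\{1/k,2/k,\dots,1\}$ and split one unit of demand, so the monopoly revenue is $1$.

\begin{definition}[Allocation Rule and Payoff]
A seller who charges $p$ against a rival's price $q$ receives a share $s(p,q)\in[0,1]$ and earns $u(p,q)=p\,s(p,q)$. The shares satisfy $s(p,q)+s(q,p)=1$ and
\begin{equation}\label{eq:half}
s(p,q)\ge \tfrac12\qquad\text{whenever } p\le q.
\end{equation}
We extend $u$ to independent mixed strategies by taking expectations, and write $\rho$ for the uniform distribution on $\cP$.
\end{definition}

\paragraph{Competition models}
In the \emph{Bertrand} model, $s(p,q)$ equals $1$, $\frac12$ or $0$ according as $p<q$, $p=q$ or $p>q$. In the \emph{logit} model with temperature $\tau\ge0$, $s(p,q)=1/(1+e^{\tau(p-q)})$. Both satisfy \eqref{eq:half}.

\subsection{The Repeated Game}

In each round $t=1,\dots,T$, the learner and the optimizer simultaneously choose distributions $x_t$ and $y_t$ on $\cP$. An \emph{algorithm} maps the rival's past distributions to the next one. It is \emph{static} if it plays the same distribution in every round, whatever the history. We write $\cA^r$ for the static algorithm that plays $\rho$.

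Given a pair of algorithms, choose a round $t$ uniformly at random, and then draw $P\sim x_t$ and $Q\sim y_t$ independently. (The prices $P$ and $Q$ may be correlated through $t$.) The sellers' payoffs per round are
\[
V_l=\E\,u(P,Q),\qquad V_o=\E\,u(Q,P).
\]
Their total payoffs are $TV_l$ and $TV_o$, and the average price paid by buyers is $V_l+V_o$. As in \citet{ackrz}, this price is \emph{supra-competitive} if, as $T\to\infty$, it is bounded below by a positive constant independent of $k$.

\begin{observation}\label{obs:price}
Shares lie in $[0,1]$, so $\E P\ge V_l\ge0$ and $\E Q\ge V_o\ge 0$.
\end{observation}

\section{Online Learning Preliminaries}

\begin{definition}[Regret]
The learner's algorithm has \emph{average regret} $\eps=\eps(T)\ge0$ if, against every optimizer, $V_l\ge\E\,u(p,Q)-\eps$ for all $p\in\cP$. It is \emph{no-regret} if $\eps\to0$ as $T\to\infty$. It is \emph{no-swap-regret} if, more strongly, $V_l\ge \E\,u(\phi(P),Q)-\eps$ for all maps $\phi:\cP\to\cP$, with $\eps\to0$.
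\end{definition}

Averaging the regret guarantee over $p\in\cP$ gives the only property of the learner that the main theorem uses:
\begin{equation}\label{eq:regret}
V_l\ge\E\,u(\rho,Q)-\eps .
\end{equation}

\section{Results in the Bertrand and Logit Models}

\subsection{A No-Regret Learner Leads to Supra-Competitive Prices}\label{sec:main}

We first show that random pricing does well against anyone whose average price is high.

\begin{lemma}\label{lem:square}
For every random price $Z\in\cP$, we have $\E\,u(\rho,Z)\ge\frac14(\E Z)^2$.
\end{lemma}

\begin{proof}
Against $j/k$, each of the prices $1/k,\dots,j/k$ wins at least half the market. Hence
\[
u(\rho,j/k)\ \ge\ \frac1k\sum_{i=1}^{j}\frac{i}{2k}\ =\ \frac{j(j+1)}{4k^2}\ \ge\ \frac14\Big(\frac jk\Big)^2 .
\]
Take expectations and use $\E[Z^2]\ge(\E Z)^2$.
\end{proof}

The theorem follows by applying this lemma three times.

\begin{theorem}\label{thm:main}
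Fix any $k$ and any allocation rule satisfying \eqref{eq:half}. Let the learner run any algorithm with average regret $\eps$, and let the optimizer run any algorithm that earns at least as much against it as $\cA^r$ does. Then
\[
V_o\ge 2^{-10}-\eps\qquad\text{and}\qquad V_l\ge 2^{-22}-2\eps .
\]
In particular, if the learner is no-regret, both sellers earn $\Omega(T)$ in total and the average price is $\Omega(1)$, with absolute implied constants.
\end{theorem}

\begin{proof}
Let stars denote the play of the learner's algorithm against $\cA^r$. In that play, $Q^*$ is uniform and independent of $P^*$, so $\E Q^*\ge\frac12$ and $V_o^*=\E\,u(\rho,P^*)$. By \eqref{eq:regret}, Lemma~\ref{lem:square} and Observation~\ref{obs:price},
\begin{alignat}{3}
V_l^*&\ \ge\ \E\,u(\rho,Q^*)-\eps &&\ \ge\ \tfrac14(\E Q^*)^2-\eps &&\ \ge\ \tfrac1{16}-\eps, \label{eq:one}\\
V_o^*&\ =\ \E\,u(\rho,P^*) &&\ \ge\ \tfrac14(\E P^*)^2 &&\ \ge\ \tfrac14(V_l^*)^2, \label{eq:two}\\
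V_l&\ \ge\ \E\,u(\rho,Q)-\eps &&\ \ge\ \tfrac14(\E Q)^2-\eps &&\ \ge\ \tfrac14V_o^2-\eps. \label{eq:three}
\end{alignat}
By hypothesis, $V_o\ge V_o^*$. Substitute each bound into the next, noting that $v\ge c-\eps$ with $0\le c\le1$ implies $v^2\ge 2cv-c^2\ge c^2-2\eps$.
\end{proof}

This completes the proof of the main theorem. Inequalities \eqref{eq:one}--\eqref{eq:three} hold for every optimizer, so they also give the two intermediate results of \citet{ackrz}. Random pricing earns a constant against any no-regret learner, and a no-regret learner earns a constant whenever its rival does.

\subsection{Equilibrium in Algorithm Space}

The same prices can arise when neither seller moves first. A pair of algorithms is an \emph{$o(T)$-Nash equilibrium} if neither player can gain more than $o(T)$ in total by switching to another algorithm. Here the stage game is fixed as $T\to\infty$.

\begin{theorem}\label{thm:nash}
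Every repeated finite two-player game has an $o(T)$-Nash equilibrium in which the learner is no-swap-regret and the optimizer is static. In the Bertrand game with $k\ge3$, every no-swap-regret learner is part of such an equilibrium.
\end{theorem}

The proof is in Appendix~\ref{app:nash}. In a pricing game, the equilibrium optimizer could switch to $\cA^r$, so $V_o\ge V_o^*-o(1)$. Inequalities \eqref{eq:one}--\eqref{eq:three} then show that both sellers earn a constant per round and that the price is supra-competitive.

\section{Improving the Constants}\label{sec:constants}

The original theorem is asymptotic, but its proof gives explicit constants: $6/625$ for the optimizer under Bertrand demand, $1/128$ under logit demand, and $c^2/8$ for the learner when the optimizer earns $c$. Inequality \eqref{eq:three} already improves the last of these. To improve the other two, we compare the learner with the median price in \eqref{eq:one}.

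\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main},
\begin{align*}
V_o&\ge\tfrac1{64}-\eps, & V_l&\ge2^{-14}-2\eps &&\text{in the logit model, for every $\tau\ge0$;}\\
V_o&\ge\tfrac1{32}-\eps, & V_l&\ge2^{-11}-2\eps &&\text{in the Bertrand model.}
\end{align*}
\end{corollary}

\begin{proof}
Let $m=\lceil k/2\rceil/k\ge\frac12$. In both models, $s(m,m-d)+s(m,m+d)=1$. The grid is symmetric about $m$, apart from the price $1$ when $k$ is even, and $s(m,1)\ge\frac12$. So $m$ wins at least half the market against $\rho$, and the regret guarantee improves \eqref{eq:one} to $V_l^*\ge u(m,\rho)-\eps\ge\frac14-\eps$. In the Bertrand model we also have
\[
u(\rho,j/k)=\frac1{k^2}\Big(\frac{j(j-1)}2+\frac j2\Big)=\frac12\Big(\frac jk\Big)^2,
\]
so the factor $\frac14$ in \eqref{eq:two} and \eqref{eq:three} becomes $\frac12$. Substitute as before.
\end{proof}

We do not claim that these constants are optimal.

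\section{Discussion and Conclusion}

The proof shows how little is needed for prices to stay high. The learner does not have to find a best response, or even compete with the best fixed price. By \eqref{eq:regret}, it only has to match random pricing in hindsight. The optimizer only has to match what random pricing would have earned had it been deployed from the start. The market only has to give a weakly cheaper seller half of the demand. These conditions force a constant price, and they do so as soon as the learner's average regret falls below an absolute constant, regardless of $k$ and $\tau$.

\appendix
\section{Proof of Theorem~\ref{thm:nash}}\label{app:nash}

The upper bound on the optimizer's payoff and the perturbation used for the Bertrand game are due to \citet{dss}, and we reprove them here. We use one outside result: for a fixed finite set of actions and bounded payoffs, there is an algorithm that chooses its distributions deterministically from past payoff vectors and has average swap regret $O(T^{-1/2})$ against every sequence \citep{bm}.

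Write $u_l(p,q)$ and $u_o(p,q)$ for the payoffs when the learner plays $p$ and the optimizer plays $q$, scaled to lie in $[0,1]$. Define $P$, $Q$, $V_l$, $V_o$ and regret as before. Consider the pairs $(b,D)$ in which $D$ is a mixed action of the optimizer and $b$ is a pure best response to $D$. They form a nonempty compact set. Fix a pair that maximizes $u_o(b,D)$, and call the maximum $S$.

\paragraph{No optimizer earns more than $S+o(1)$ per round against a no-swap-regret learner.}
Otherwise there are $\eta>0$ and a sequence of plays with $T\to\infty$ and $V_o\ge S+\eta$. Pass to a subsequence along which the law of $(P,Q)$ converges to some $\mu$. Under $\mu$, no map $\phi$ improves the learner's payoff. So each $p$ of positive probability is a best response to the conditional law $\mu_p$ of $Q$ given $P=p$, and therefore $u_o(p,\mu_p)\le S$. Averaging over $p$ gives $\E_\mu u_o\le S$, a contradiction.

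\medskip
Against a static optimizer, no algorithm earns more than the best fixed action, so every no-regret learner is an $o(T)$-best response. It therefore remains to find a static optimizer that earns $S-o(1)$ per round.

\paragraph{General games.}
Let $\delta=T^{-1/4}$, and let the learner run the Blum--Mansour algorithm on the payoffs $u_l+\delta u_o$, which breaks ties in the optimizer's favor. Its average swap regret for $u_l$ is at most $\delta+O(T^{-1/2})$, which tends to $0$. If the optimizer always plays $D$, comparison with the fixed action $b$ gives
\[
V_l+\delta V_o\ \ge\ u_l(b,D)+\delta S-O(T^{-1/2}).
\]
Since $V_l\le u_l(b,D)$, we get $V_o\ge S-O(T^{-1/4})$.

\paragraph{Any no-swap-regret learner in the Bertrand game.}
First, $b\ne1$. Indeed, if $D(1)>0$ then the price $1-1/k$ does strictly better than $1$ against $D$, and if $D(1)=0$ then the price $1/k$ does. Put $q_b=1/k$ if $b=1/k$, and $q_b=b+1/k$ otherwise. Against $q_b$, the price $b$ beats every other price by at least $1/(2k)$. In the first case, $b$ earns $1/(2k)$ and all other prices earn $0$. In the second, $b$ earns $b\ge2/k$, lower prices earn at most $b-1/k$, and higher prices earn at most $(b+1/k)/2$.

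We may assume $0<\eps\le1$. Let $\delta=\sqrt\eps$, and let the optimizer always play the mixture of $D$, with weight $1-\delta$, and $q_b$, with weight $\delta$. Against this mixture, every price other than $b$ earns at least $\delta/(2k)$ less than $b$ does. The regret guarantee gives $\Pr[P\ne b]\le 2k\eps/\delta=2k\delta$. Hence $V_o\ge S-(2k+1)\delta=S-o(1)$. \qed

\end{document}
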